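\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lin}{\operatorname{lin}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schur spaces and the Daugavet property for ultrapowers]
{Schur spaces whose ultrapowers have\\ the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space $X$ with the strong Schur property such that
all ultrapowers of $X$ and of $X^*$ have the Daugavet property. Its
Daugavet modulus $D_X(\eps)$ is of the least possible order, $1/\eps$.
For subspaces of $L_1$ we find a sharp threshold: a modulus of order
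$1/\eps$ forces a copy of $\ell_2$, whereas every larger order is
compatible with the Schur property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The \emph{Daugavet property} of a Banach space $X$ is the validity of the
equation
\begin{equation}\label{eq:DE}
\|\Id+T\|=1+\|T\|
\end{equation}
for all operators $T$ of rank one on $X$. The model examples are $C[0,1]$
and $L_1[0,1]$, and a basic problem of the theory is how much of their
structure is forced by \eqref{eq:DE}. A space with the Daugavet property
contains $\ell_1$, but it need not contain $L_1$ \cite{KSSW}. Whether it
contains $\ell_2$ was asked in \cite{Wer}.

Bilik, Kadets, Shvidkoy and Werner \cite{BKSW} introduced a modulus
$D_X(\eps)$, recalled in Section~\ref{sec2}, which is finite for all
$\eps>0$ precisely when the ultrapowers of $X$ have the Daugavet property.
They called such spaces \emph{uniformly Daugavet}. They also showed that
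$D_X(\eps)\ge 2/(3\eps)$ for every $X$, and that the two model examples
have a modulus of order $1/\eps$. Later Kadets and Werner \cite{KW}
refined a construction of Bourgain and Rosenthal \cite{BR} to obtain a
subspace of $L_1$ with both the Daugavet and the Schur property, hence
without a copy of $\ell_2$. From the same construction they derived a
space with the Daugavet property that is not uniformly Daugavet. For more
recent work on such uniform properties see \cite{RZ}.

In the Bourgain--Rosenthal scheme the errors made at the successive steps
have to be summable, so the number of vectors used in a step tends to
infinity. The uniform Daugavet property asks for the opposite: a fixed
number of vectors has to serve infinitely often. It is thus natural to ask
whether the uniform property, or at least a modulus of optimal order,
restores some of the structure of the model examples. We are not aware of
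any earlier example of a uniformly Daugavet space without a copy of
$\ell_2$.

In Section~\ref{sec3} we show that for general Banach spaces the answer is
negative. There is a space $X$ with the $1$-strong Schur property for
which both $D_X(\eps)$ and $D_{X^*}(\eps)$ are at most $3+2/\eps$. More
generally, every separable space $E$ is $1$-complemented in a space $X$
with these two bounds such that $X/E$ has the $1$-strong Schur property
(Theorem~\ref{thm:general}).

Inside $L_1$ the answer depends on the modulus. Put
\[
\kappa(X)=\liminf_{\eps\to0}\eps D_X(\eps).
\]
In Section~\ref{sec4} we prove that every subspace $X$ of $L_1$ satisfies
$\kappa(X)\ge1=\kappa(L_1)$, that $\kappa(X)=1$ forces a copy of $L_1$,
and that $\kappa(X)<\infty$ forces a copy of $\ell_2$
(Theorem~\ref{thm:positive}). Section~\ref{sec5} shows that the last
condition cannot be relaxed at all: whenever $\eps\varphi(\eps)\to\infty$,
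however slowly, some subspace of $L_1$ with the Schur property has
$D_X(\eps)\le\varphi(\eps)$ for all small $\eps$ (Theorem~\ref{thm:L1}).

All spaces are real and nonzero, and subspaces are closed. We write $B(X)$
and $S(X)$ for the unit ball and the unit sphere of $X$, and $L_1$ for
$L_1[0,1]$.

\section{The uniform Daugavet property and the Schur property}\label{sec2}

Following \cite[Section~6]{BKSW}, for $x\in S(X)$ and $\eps>0$ let
\[
l^+(x,\eps)=\{v\in X:\ \|v\|\le1+\eps,\ \|x+v\|>2-\eps\}.
\]
Then $D_X(\eps)$ is the least $n$ such that, for all $x,y\in S(X)$, the
vector $y$ is a convex combination of $n$ elements of $l^+(x,\eps)$. If
there is no such $n$, then $D_X(\eps)=\infty$. The function $D_X$ is
nonincreasing. Its connection with ultrapowers is the following.

\begin{thm}[{\cite[Section~6]{BKSW}}]\label{thm:BKSW}
Every ultrapower of $X$ has the Daugavet property if and only if
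$D_X(\eps)<\infty$ for every $\eps>0$.
\end{thm}

A space has the \emph{Schur property} if its weakly null sequences are
norm null. It has the \emph{$1$-strong Schur property} if every bounded
sequence $(f_l)$ with $\|f_l-f_m\|\ge\delta>0$ for $l\ne m$ has, for each
$c<\delta/2$, a subsequence satisfying
$\|\sum a_if_{l_i}\|\ge c\sum|a_i|$ for all finitely supported $(a_i)$.
The second property implies the first, and the constant $\delta/2$ is the
same as for $\ell_1$. We shall verify it by means of the next lemma.

\begin{lemma}\label{lem:schur}
Let $Y_0\subset Y_1\subset\cdots$ be finite-dimensional subspaces whose
union is dense in $Y$. Suppose that for every $f\in\bigcup_mY_m$ and every
$k$ there is some $\pi_kf\in Y_k$ with
\begin{equation}\label{eq:semiL}
\|u+f\|=\|u+\pi_kf\|+\|f-\pi_kf\|\qquad(u\in Y_k).
\end{equation}
Then $Y$ has the $1$-strong Schur property.
\end{lemma}

\begin{proof}
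Let $(f_l)$ be bounded. We first find a subsequence, a vector $e\in Y$ and
a number $r\ge0$ such that
\begin{equation}\label{eq:type}
\lim_l\|u+f_l\|=\|u+e\|+r\qquad(u\in Y).
\end{equation}
For this purpose we may assume that $f_l\in\bigcup_mY_m$. Taking $u=0$ in
\eqref{eq:semiL} shows that $\|\pi_kf_l\|\le\|f_l\|$. So after a diagonal
extraction $\pi_kf_l\to e_k$ and $\|f_l-\pi_kf_l\|\to r_k$ for each $k$,
and therefore
\[
\lim_l\|u+f_l\|=\|u+e_k\|+r_k\qquad(u\in Y_k).
\]
For $m>k$, apply this at the levels $k$ and $m$ with $u=-e_k$. The result
is $r_k=\|e_m-e_k\|+r_m$. Thus $(r_k)$ decreases to some $r$, the sequence
$(e_k)$ converges to some $e$, and \eqref{eq:type} follows by density.

Now suppose that $(f_l)$ is $\delta$-separated, and put $h_l=f_l-e$. Then
$\|h_l\|\to r$, so $r\ge\delta/2$. Moreover
$\|u+th_l\|\to\|u\|+r|t|$, uniformly when $(u,t)$ stays in a compact set.
Given $c<r$, pick $\eta_i\in(0,1)$ with $r\prod(1-\eta_i)>c$, and choose
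$l_1<l_2<\cdots$ so that
\[
\|u+th_{l_i}\|\ge(1-\eta_i)(\|u\|+r|t|)
\]
for all $t\in\R$ and $u\in\lin\{e,h_{l_1},\dots,h_{l_{i-1}}\}$. Since
$\sum a_if_{l_i}=(\sum a_i)e+\sum a_ih_{l_i}$, iterating this inequality
gives $\|\sum a_if_{l_i}\|\ge c\sum|a_i|$.
\end{proof}

\section{The uniform Daugavet property in general Schur spaces}\label{sec3}

Identity \eqref{eq:semiL} is the defining feature of the semi-$L$-summands
of Lima \cite{Lima}. The maps $\pi_k$ need not be linear. The standard
example is the line of constants in $\ell_\infty^n$, where a vector is
sent to the midpoint of its range. The next lemma attaches this example to
a given vector of an arbitrary space. We shall then iterate the extension,
as in the Bourgain--Pisier embedding theorem \cite{BP}. Iterated
extensions have also been used recently by Hamad \cite{Ham} to build
spaces with the Daugavet property.

\begin{lemma}\label{lem:step}
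Let $E$ be a Banach space, $y\in S(E)$ and $n\ge3$. There is a Banach
space $F\supset E$, spanned by $E$ and vectors $b_1,\dots,b_n$ with
$\sum b_i=-2y$, whose norm is given by
\begin{equation}\label{eq:norm}
\Bigl\|u+\sum c_ib_i\Bigr\|=\|u-(\max c+\min c)y\|+\max c-\min c
\end{equation}
for $u\in E$ and $c\in\R^n$. It has the following properties.
\begin{enumerate}
\item[(a)] For each $f\in F$ there is some $\pi f\in E$ with
$\|u+f\|=\|u+\pi f\|+\|f-\pi f\|$ for all $u\in E$.
\item[(b)] The vectors $z_i=y+b_i$ have average $(1-2/n)y$, and
$\|u+tz_i\|=\|u\|+|t|$ for all $u\in E$ and $t\in\R$.
\item[(c)] There is a contractive linear projection of $F$ onto $E$.
\item[(d)] $B(F^*)$ consists of the functionals $g$ such that
$g|_E\in B(E^*)$ and
\begin{equation}\label{eq:dual}
g(b_i)=(1-g(y))p_i-(1+g(y))q_i\qquad(1\le i\le n)
\end{equation}
for some probability vectors $p,q\in\R^n$. Every choice of
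$g|_E\in B(E^*)$, $p$ and $q$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{eq:norm} by $N(u,c)$. Then
\begin{equation}\label{eq:max}
N(u,c)=\max_{g,p,q}\Bigl(g(u)+\sum_ic_i
\bigl[(1-g(y))p_i-(1+g(y))q_i\bigr]\Bigr),
\end{equation}
where $g$ runs through $B(E^*)$ and $p,q$ through the probability vectors.
So $N$ is sublinear. It is also even, and it vanishes exactly on the line
through $(2y,(1,\dots,1))$. Let $F$ be the quotient of $E\oplus\R^n$ by
this line, and let $b_i$ be the image of the $i$th unit vector. Then $F$
contains $E$ isometrically, with finite codimension.

For (a), take $\pi(u+\sum c_ib_i)=u-(\max c+\min c)y$. In particular
$\pi z_i=0$ and $\|z_i\|=1$, which gives (b). For (c), send
$u+\sum c_ib_i$ to $u-\frac2n(\sum c_i)y$. This map is well defined, and
it is contractive because
\[
\Bigl|\frac2n\sum c_i-\max c-\min c\Bigr|\le\max c-\min c.
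\]
The set described in (d) is weak$^*$ compact, and it is norming by
\eqref{eq:max}. It is also convex, since $(1-g(y))p$ and $(1+g(y))q$ range
over all nonnegative vectors with sums $1-g(y)$ and $1+g(y)$. By the
Hahn--Banach theorem it equals $B(F^*)$.
\end{proof}

The identity in (a) is exact. No error accumulates when the lemma is
iterated, so the same $n$ may be used infinitely often.

\begin{thm}\label{thm:general}
Every separable Banach space $E$ is a $1$-complemented subspace of a
separable Banach space $X$ with the following properties.
\begin{enumerate}
\item[(a)] $D_X(\eps)\le3+2/\eps$ for all $\eps>0$.
\item[(b)] $D_{X^*}(\eps)\le1+2/\eps$ for all $\eps>0$.
\item[(c)] $X/E$ has the $1$-strong Schur property. If $E$ is
finite-dimensional, then so has $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $X_0=E$. Obtain $X_k$ from $X_{k-1}$ by Lemma~\ref{lem:step}, applied
to some $y_k\in S(X_{k-1})$ and $n_k\ge3$, and denote the new vectors by
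$b_{k,i}$ and $z_{k,i}$. Whenever a space $X_k$ has been built, we fix a
countable dense subset $A_k$ of its sphere. The usual bookkeeping lets us
arrange that each pair $(y,n)$ with $y\in\bigcup_kA_k$ and $n\ge3$ equals
$(y_k,n_k)$ for infinitely many $k$. Let $X$ be the completion of
$\bigcup_kX_k$. Composing the projections of Lemma~\ref{lem:step}(c) gives
a contractive projection of $X$ onto $E$.

(a) Let $n$ be the least integer greater than $2+2/\eps$, so that
$\theta=n/(n-2)<1+\eps$. Fix $0<\eta<\eps/2$ with $\theta+\eta\le1+\eps$.
Given $x,y\in S(X)$, choose $k$ such that $n_k=n$, $\|y-y_k\|<\eta$, and
$x$ is within $\eta$ of $S(X_{k-1})$. By Lemma~\ref{lem:step}(b) the
vectors $v_i=\theta z_{k,i}+y-y_k$ have average $y$ and satisfy
\[
\|v_i\|\le1+\eps,\qquad\|x+v_i\|\ge1+\theta-2\eta>2-\eps.
\]

(b) Let $M$ be the least integer greater than $2/\eps$, and fix $\eta>0$
with $2/M+\eta<\eps$. Let $f,g\in S(X^*)$. Choose $k_0$, $y\in A_{k_0}$
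and $n\ge3$ with $(1-2/n)f(y)>1-\eta$. Then choose $k_0<k_1<\dots<k_M$
with $(y_{k_j},n_{k_j})=(y,n)$ for $1\le j\le M$. By
Lemma~\ref{lem:step}(b), for each $j$ there is an index $i_j$ with
$f(z_{k_j,i_j})>1-\eta$.

By Lemma~\ref{lem:step}(d), $g$ is determined through \eqref{eq:dual} by
$g|_E$ and a sequence of pairs $(p^k,q^k)$ of probability vectors.
Conversely, any such data define an element of $B(X^*)$. Let $h_j$ be the
functional obtained by changing only the pair with index $k_j$: replace
$p^{k_j}$ by the unit vector at $i_j$, and $q^{k_j}$ by a different unit
vector. Then $h_j(z_{k_j,i_j})=1$, and so $\|f+h_j\|>2-\eta$.

Let $h\in B(X^*)$ be obtained by making all $M$ changes at once. We claim
that
\begin{equation}\label{eq:additive}
h-g=\sum_{j=1}^M(h_j-g).
\end{equation}
Both sides vanish on $X_{k_0}$. Suppose that they agree on $X_{k-1}$,
where $k>k_0$. If $k$ is none of $k_1,\dots,k_M$, then each of the
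differences $d=h-g$ and $d=h_j-g$ satisfies
\[
d(b_{k,i})=-(p^k_i+q^k_i)\,d(y_k),
\]
so the two sides agree on $X_k$. If $k=k_j$, then all our functionals take
the same value at $y_k=y\in X_{k_0}$. Hence $h(b_{k,i})=h_j(b_{k,i})$, and
$h_{j'}(b_{k,i})=g(b_{k,i})$ for $j'\ne j$. Again the two sides agree on
$X_k$, and the claim is proved.

By \eqref{eq:additive}, the average $\bar h$ of the $h_j$ satisfies
$\|\bar h-g\|\le2/M$. The $M$ functionals $h_j+g-\bar h$ therefore belong
to $l^+(f,\eps)$, and their average is $g$.

(c) Let $f\in X_m$ and $k\le m$. Apply Lemma~\ref{lem:step}(a)
successively to $X_m,X_{m-1},\dots,X_{k+1}$. This gives a vector
$\pi_kf\in X_k$ and a number $r$ such that $\|u+f\|=\|u+\pi_kf\|+r$ for
all $u\in X_k$. Taking $u=-\pi_kf$ shows that $r=\|f-\pi_kf\|$. If
$\dim E<\infty$, Lemma~\ref{lem:schur} now applies to $X$. In general,
taking the infimum over $u+E$ gives
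\[
\|u+f\|_{X/E}=\|u+\pi_kf\|_{X/E}+r\qquad(u\in X_k),
\]
and as before $r=\|f-\pi_kf\|_{X/E}$. So Lemma~\ref{lem:schur} applies to
$X/E$ and its finite-dimensional subspaces $X_k/E$.
\end{proof}

Taking $E=\R$ and using Theorem~\ref{thm:BKSW}, we obtain:

\begin{cor}\label{cor:main}
There is a separable Banach space $X$ with the $1$-strong Schur property
such that all ultrapowers of $X$ and of $X^*$ have the Daugavet property.
In particular, a uniformly Daugavet space need not contain $c_0$ or any
infinite-dimensional reflexive space, even if its modulus is of order
$1/\eps$.
\end{cor}

\section{Subspaces of $L_1$ with a modulus of optimal order}\label{sec4}

Nothing of this kind can happen in $L_1$. The reason is that there a
decomposition of $y$ into vectors far from $y$ comes from a partition of
unity.

\begin{lemma}\label{lem:partition}
Let $X$ be a subspace of $L_1$, let $0<\eps<1$ and suppose that
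$n=D_X(\eps)<\infty$. Let $y\in S(X)$ and $d\nu=|y|\,dt$. Then there are
$u_1,\dots,u_n\in X$ and functions $p_1,\dots,p_n\ge0$ with $\sum p_i=1$
$\nu$-almost everywhere such that
\[
\sum_i\|u_i-p_iy\|\le\eps,\qquad
\max_i\int p_i\,d\nu\le\eps,\qquad
\sum_i\int p_i^2\,d\nu\ge\frac{(1-\eps)^2}{\eps n}.
\]
\end{lemma}

\begin{proof}
Write $y=\sum\lambda_iy_i$ as a convex combination of $n$ vectors
$y_i\in l^+(-y,\eps)$. On $\{y\ne0\}$ put $g_i=(y_i/y)^+$ and
$G=\sum\lambda_ig_i$, so that $G\ge1$. Define $p_i=\lambda_ig_i/G$ there
and $p_i=0$ elsewhere, and let $u_i=\lambda_iy_i$. Wherever $p_iy$ is
nonzero, it has the sign of $u_i$ and $|p_iy|\le|u_i|$. Hence
\[
\sum_i\|u_i-p_iy\|=\sum_i\|u_i\|-1\le\eps.
\]
Next,
\[
2-\eps<\|y_i-y\|=\|y_i\|+1-2\int\min(g_i,1)\,d\nu,
\]
so $\int\min(g_i,1)\,d\nu<\eps$. Since $p_i\le\min(g_i,1)$, the second
assertion follows.

The set $\{g_i>1\}$ has $\nu$-measure less than $\eps$, and outside it
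$p_i\le\lambda_i\min(g_i,1)$. By the Cauchy--Schwarz inequality,
\[
\int p_i\,d\nu\le\lambda_i\eps+\sqrt\eps\,\|p_i\|_{L_2(\nu)}.
\]
Summing over $i$ gives
$1\le\eps+\sqrt{\eps n}\,(\sum_i\int p_i^2\,d\nu)^{1/2}$, which is the
third assertion.
\end{proof}

We shall use a special case of the theorem of Enflo and Starbird
\cite{ES}. \emph{If $T\colon L_1\to L_1$ is a bounded operator and}
\[
\inf_k\int\max_{|I|=2^{-k}}|T\chi_I|\,dt>0,
\]
\emph{where $I$ runs through the dyadic intervals, then $T$ is bounded
below on a subspace isomorphic to $L_1$.}

\begin{thm}\label{thm:positive}
Let $X$ be a subspace of $L_1$.
\begin{enumerate}
\item[(a)] $\kappa(X)\ge1=\kappa(L_1)$.
\item[(b)] If $\kappa(X)=1$, then $X$ contains an isomorphic copy of
$L_1$.
\item[(c)] If $\kappa(X)<\infty$, then $X$ contains an isomorphic copy of
$\ell_2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) In Lemma~\ref{lem:partition} we have $\sum p_i^2\le1$, so
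$\eps D_X(\eps)\ge(1-\eps)^2$.

For the upper bound, let $x,y\in S(L_1)$ and let $n$ be the least even
integer greater than $1/\eps$. By Lyapunov's theorem, $[0,1]$ splits into
sets $A_1,\dots,A_n$ with $\|x\chi_{A_i}\|=\|y\chi_{A_i}\|=1/n$. For
$w\in S(L_1)$, the vectors $v_i=ny\chi_{A_i}+(-1)^i\eps w$ have average
$y$ and norm at most $1+\eps$. As the measure of the support of $w$ tends
to $0$,
\[
\|x+v_i\|\to\|x+ny\chi_{A_i}\|+\eps\ge2-2/n+\eps>2-\eps.
\]
Thus $D_{L_1}(\eps)\le2+1/\eps$.

For (b) and (c), keep the notation of Lemma~\ref{lem:partition}. Let
$\sigma_i$ be independent random signs, and put $\xi=\sum\sigma_ip_i$ and
$v=\sum\sigma_iu_i\in X$. Then $|\xi|\le1$ and $\|v-\xi y\|\le\eps$.
Moreover, for every measurable $\psi$ with $|\psi|\le1$,
\begin{equation}\label{eq:signs}
\E\int\xi^2\,d\nu\ge\frac{(1-\eps)^2}{\eps n},\qquad
\E\Bigl(\int\xi\psi\,d\nu\Bigr)^2
=\sum_i\Bigl(\int p_i\psi\,d\nu\Bigr)^2\le\eps.
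\end{equation}

(b) Let $\eta>0$. Since $\kappa(X)=1$, by \eqref{eq:signs} we can choose
$\eps\le\eta$ and then the signs so that
$\int(1-\xi^2)\,d\nu\le\eta$ and $|\int\xi\,d\nu|\le\eta$. Put
$y_\pm=(y\pm v)/2$, and note that $\max(|y_+|,|y_-|)=(|y|+|v|)/2$. By
homogeneity, we have shown that every $y\in X$ splits in $X$ as
$y=y_++y_-$ with
\[
\|y_\pm\|\le(\tfrac12+\eta)\|y\|,\qquad
\bigl\|\bigl(|y|-\max(|y_+|,|y_-|)\bigr)^+\bigr\|\le\eta\|y\|.
\]
Start from a unit vector $y_{[0,1]}$ and split repeatedly, using
$\eta_k=2^{-k-3}$ at level $k\ge0$. We get vectors $y_I\in X$, indexed by
the dyadic intervals, which are additive in $I$ and satisfy
$\|y_I\|\le|I|\prod_k(1+2\eta_k)\le2|I|$. So $T\chi_I=y_I$ defines a
bounded operator from $L_1$ into $X$. Passing from level $k$ to level
$k+1$ decreases $\int\max_I|y_I|\,dt$ by at most $2\eta_k$, so this
integral is always at least $1/2$. The Enflo--Starbird theorem applies.

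(c) Fix $y\in S(X)$. Choose $C$ and $\eps_k\le2^{-k}$ with
$\eps_kD_X(\eps_k)\le C$, and put $c=1/(8C)$. Let $(\psi_l)$ be a sequence
with $|\psi_l|\le1$ whose span is dense in $L_2(\nu)$. Apply
\eqref{eq:signs} with $\eps=\eps_k$. Since $|\xi|\le1$, the event
$\int\xi^2\,d\nu\ge c$ has probability at least $c$. The event that
$|\int\xi\psi_l\,d\nu|>1/k$ for some $l\le k$ has probability at most
$k^3\eps_k$. For large $k$ we thus obtain $v_k\in X$ and functions $\xi_k$
with
\[
|\xi_k|\le1,\qquad\int\xi_k^2\,d\nu\ge c,\qquad
\|v_k-\xi_ky\|\le2^{-k},
\]
such that $\xi_k\to0$ weakly in $L_2(\nu)$.

The rest is the classical Kadec--Pe\l czy\'nski argument. After passing to
a subsequence, there are martingale differences $d_k$ with respect to
$\nu$ such that $|d_k|\le2$, $\int d_k^2\,d\nu\ge c/2$ and
$\sum\|\xi_k-d_k\|_{L_2(\nu)}<\infty$. By orthogonality and Burkholder's
inequality, the norms of $\sum a_kd_k$ in $L_2(\nu)$ and in $L_4(\nu)$ are
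both equivalent to $(\sum a_k^2)^{1/2}$. By H\"older's inequality, so is
the norm in $L_1(\nu)$. Thus $(d_ky)$ is equivalent in $L_1$ to the unit
vector basis of $\ell_2$. Since $\sum\|v_k-d_ky\|<\infty$, the same is
true of a tail of $(v_k)$.
\end{proof}

\section{The uniform Daugavet property in Schur subspaces of $L_1$}
\label{sec5}

We now show that Theorem~\ref{thm:positive}(c) is sharp.

\begin{thm}\label{thm:L1}
Let $\varphi\colon(0,1)\to(0,\infty)$ satisfy
$\eps\varphi(\eps)\to\infty$ as $\eps\to0$. Then there is a subspace $X$
of $L_1$ with the Schur property such that $D_X(\eps)\le\varphi(\eps)$ for
all sufficiently small $\eps$. In particular, all ultrapowers of $X$ have
the Daugavet property.
\end{thm}

As in \cite{BR} and \cite{KW}, we decompose a vector by multiplying it
with independent peak functions. Two further devices exclude weakly null
sequences. Decompositions of a fixed accuracy are controlled by small
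additional $\ell_1$-coordinates. Decompositions of high accuracy are
controlled by the norm, which is a sum of layers, each of them a random
average of the next.

We first describe the norm. By the hypothesis on $\varphi$, there are
positive integers $r(m)\to\infty$ such that, for all large $m$,
\begin{equation}\label{eq:rate}
2^{m+r(m)^2}\le\varphi(\eps)\qquad
\text{whenever }8\cdot2^{-m}\le\eps<16\cdot2^{-m}.
\end{equation}
Let $(m_k)_{k\ge1}$ be a sequence of positive integers which takes every
value infinitely often, and put $r_k=r(m_k)$. Let $G_k$ be the vector
space of dimension $m_k+r_k^2$ over the field with two elements, and equip
$G=\prod_kG_k$ with its Haar measure. The characters of $G$ are the
finitely supported sequences $\gamma=(\gamma_k)$ with
$\gamma_k\in\widehat G_k$. Let $\mathcal P$ be their linear span, that is,
the space of functions depending on finitely many coordinates.

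Independently for each $k$, choose uniformly at random a chain of
subspaces
\[
V_{k,0}\subset V_{k,1}\subset\dots\subset V_{k,r_k}=\widehat G_k,
\qquad\dim V_{k,j}=m_k+jr_k,
\]
and put $V_{k,j}=\widehat G_k$ for $j>r_k$. Denote the underlying
probability space by $\Omega$. Let $\Pi_j$ be the random operator on
$L_1(G)$ that averages over the subgroup $\prod_kV_{k,j}^\perp$. It fixes
a character $\gamma$ if $\gamma_k\in V_{k,j}$ for all $k$, and annihilates
it otherwise. It is contractive, preserves integrals and satisfies
$\Pi_j\Pi_{j+1}=\Pi_j$.

Let $\Lambda=\{0\}\cup\{(k,a):k\ge1,\ a\in G_k\}$. For a finitely
supported family $f=(f^\lambda)_{\lambda\in\Lambda}$ of elements of
$\mathcal P$, put
\begin{equation}\label{eq:layers}
\|f\|=\sum_{\lambda\in\Lambda}\ \sum_{j=0}^\infty2^{-j-1}\,
\E\|\Pi_jf^\lambda\|_{L_1(G)}.
\end{equation}
This is a norm, since $\Pi_jf^\lambda=f^\lambda$ for large $j$. Denote the
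completion by $Z$. The map
$f\mapsto(2^{-j-1}\Pi_jf^\lambda)_{\lambda,j}$ embeds $Z$ isometrically
into a countable $\ell_1$-sum of copies of $L_1(\Omega\times G)$, and this
sum is isometric to $L_1$. Functions on $G$ act on families by
multiplication in each component. We write $e_\lambda$ for the family
whose component $\lambda$ is the constant $1$ and whose other components
vanish.

For $a\in G_k$, let $g_{k,a}$ be $|G_k|$ times the indicator function of
$\{t\in G:t_k=a\}$. The average of these functions over $a$ is $1$.

\begin{lemma}\label{lem:peaks}
Let $x$ and $y$ be finitely supported families whose components depend
only on $t_1,\dots,t_{k-1}$. Then
\[
\|yg_{k,a}\|=\|y\|,\qquad
\|x+yg_{k,a}\|\ge\|y\|+(1-2^{1-m_k})\|x\|.
\]
\end{lemma}

\begin{proof}
Fix $\lambda$, $j$ and a point of $\Omega$. Then
$\Pi_j(y^\lambda g_{k,a})=(\Pi_jy^\lambda)\,|V_{k,j}|\,\chi_A$, where
$A=\{t:t_k\in a+V_{k,j}^\perp\}$. The set $A$ has measure
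$|V_{k,j}|^{-1}\le2^{-m_k}$, and it is independent of the functions
$\Pi_jx^\lambda$ and $\Pi_jy^\lambda$. Integrating separately over $A$ and
its complement gives both assertions for this term of \eqref{eq:layers}.
\end{proof}

The next lemma compares two consecutive layers. Its proof is the second
moment computation familiar from the leftover hash lemma \cite{ILL}. For a
positive integer $R$, let $Q_R$ be the conditional expectation on $L_1(G)$
with respect to those coordinates $t_k$ for which $r_k\le R$. It commutes
with all $\Pi_j$.

\begin{lemma}\label{lem:hash}
Let $R>j$, and let $F$ be a function on $\Omega\times G$ that depends only
on finitely many of the $t_k$ and of the subspaces $V_{k,j+1}$. Then, for
every $M>0$,
\[
\|\Pi_j(\Id-Q_R)F\|_{L_1(\Omega\times G)}
\le2\|(|F|-M)^+\|_{L_1(\Omega\times G)}+2^{-R/2}M.
\]
\end{lemma}

\begin{proof}
Truncating $F$ at the levels $\pm M$ reduces the proof to the case
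$|F|\le M$. Condition on all the subspaces $V_{k,j+1}$; this fixes the
Fourier coefficients of $F$. A character $\gamma$ that is annihilated by
$Q_R$ has $\gamma_k\ne0$ for some $k$ with $r_k>R$. For this $k$, the
space $V_{k,j}$ is a uniformly distributed subspace of codimension $r_k$
in $V_{k,j+1}$. So $\gamma_k\in V_{k,j}$ with conditional probability at
most $2^{-R}$. By Parseval's identity,
\[
\E\|\Pi_j(\Id-Q_R)F\|_{L_2(G)}^2\le2^{-R}M^2,
\]
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
We define finite-dimensional subspaces $X_k$ of $Z$ whose elements depend
only on $t_1,\dots,t_k$. Let $X_0=\lin\{e_0\}$. Given $X_{k-1}$, choose
$y_k\in S(X_{k-1})$ and put
\[
w_{k,a}=y_k(g_{k,a}-1)+2^{-m_k}e_{(k,a)},\qquad
X_k=X_{k-1}+\lin\{w_{k,a}:a\in G_k\}.
\]
Let $X$ be the closure of $\bigcup_kX_k$. We choose the $y_k$ so that, for
each $m$, those with $m_k=m$ run through finer and finer finite nets of
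$S(X_0),S(X_1),\dots$. Then every point of $S(X)$ is a cluster point of
the sequence $(y_k)_{m_k=m}$.

\emph{The modulus.} Let $x,y\in S(X)$ and $\delta=2^{-m}$. Choose $k$ with
$m_k=m$ such that $\|y-y_k\|<\delta$ and $x$ is within $\delta$ of
$S(X_{k-1})$. The average $\bar w$ of the vectors $w_{k,a}$, $a\in G_k$,
is $\delta$ times the average of the $e_{(k,a)}$, so $\|\bar w\|=\delta$.
The vectors $v_a=y+w_{k,a}-\bar w$ lie in $X$, have average $y$, and
satisfy $\|v_a-y_kg_{k,a}\|\le3\delta$. By Lemma~\ref{lem:peaks},
\[
\|v_a\|\le1+3\delta,\qquad\|x+v_a\|\ge2-6\delta.
\]
Hence $D_X(\eps)\le|G_k|=2^{m+r(m)^2}$ for $\eps\ge8\cdot2^{-m}$. By
\eqref{eq:rate}, $D_X(\eps)\le\varphi(\eps)$ for all small $\eps$.

\emph{The Schur property.} Let $(f_l)$ be weakly null in $X$. To prove
that $\|f_l\|\to0$, we may assume that each $f_l$ is a finite sum
\[
f_l=c^le_0+\sum_{k,a}c^l_{k,a}w_{k,a}.
\]
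The map $f\mapsto(\int_Gf^\lambda)_\lambda$ is a contraction from $Z$ into
$\ell_1(\Lambda)$, and it annihilates each $y_k(g_{k,a}-1)$. Since
$\ell_1$ has the Schur property,
\begin{equation}\label{eq:coeff}
|c^l|+\sum_{k,a}2^{-m_k}|c^l_{k,a}|\to0\qquad(l\to\infty).
\end{equation}
Fix $R$, and put
\[
f_l'=\sum_{k:\,r_k>R}\ \sum_{a\in G_k}c^l_{k,a}\,y_k(g_{k,a}-1)\in Z.
\]
As $r(m)\to\infty$, the numbers $m_k$ with $r_k\le R$ are bounded. Also
$\|y_k(g_{k,a}-1)\|\le2$. So \eqref{eq:coeff} implies
$\|f_l-f_l'\|\to0$. On the other hand, $Q_R$ annihilates every component
of $f_l'$, because each summand has mean zero in a variable $t_k$ with
$r_k>R$. Therefore, for all $\lambda$ and $j$,
\begin{equation}\label{eq:coarse}
\E\|\Pi_jQ_Rf_l^\lambda\|_{L_1(G)}\le2^{j+1}\|f_l-f_l'\|\to0.
\end{equation}

Now fix $\lambda$ and $j$, and let $F_l=\Pi_{j+1}f_l^\lambda$. This
sequence is weakly null in $L_1(\Omega\times G)$, hence uniformly
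integrable. We have
\[
\Pi_jf_l^\lambda=\Pi_j(\Id-Q_R)F_l+\Pi_jQ_Rf_l^\lambda.
\]
So Lemma~\ref{lem:hash} and \eqref{eq:coarse} give, for all $R>j$ and
$M>0$,
\[
\limsup_l\E\|\Pi_jf_l^\lambda\|_{L_1(G)}
\le2\sup_l\|(|F_l|-M)^+\|_{L_1(\Omega\times G)}+2^{-R/2}M.
\]
Letting first $R\to\infty$ and then $M\to\infty$, we see that each term of
\eqref{eq:layers} tends to zero along $(f_l)$. If $\|f_l\|$ did not tend
to zero, a gliding hump argument in the $\ell_1$-sum would produce a
subsequence equivalent to the unit vector basis of $\ell_1$. This is
impossible for a weakly null sequence.
\end{proof}

Together, Theorems~\ref{thm:positive}(c) and~\ref{thm:L1} determine
exactly which bounds on the modulus force a Hilbertian subspace.

\begin{cor}\label{cor:threshold}
For $\varphi\colon(0,1)\to(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\liminf_{\eps\to0}\eps\varphi(\eps)<\infty$.
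\item[(ii)] Every subspace $X$ of $L_1$ with $D_X\le\varphi$ near $0$
contains an isomorphic copy of $\ell_2$.
\item[(iii)] No subspace $X$ of $L_1$ with $D_X\le\varphi$ near $0$ has
the Schur property.
\end{enumerate}
\end{cor}

\begin{rem}
Two questions about subspaces of $L_1$ are not settled here. We do not
know whether $1<\kappa(X)<\infty$ already forces a copy of $L_1$. Nor do
we know whether a uniformly Daugavet subspace of $L_1$ can have the
$1$-strong Schur property, as the space of Corollary~\ref{cor:main} does.
\end{rem}

\end{document}
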